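\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\nn}{\mathsf n}
\newcommand{\jj}{\mathsf j}
\newcommand{\ww}{\mathsf w}
\newcommand{\ee}{\mathsf e}

\title[Soliton dynamics beyond all orders]{Soliton dynamics beyond all orders for nonlinear Schr\"odinger equations in a slowly varying medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
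We follow, for all time, a soliton of $iu_t+u_{xx}+a(\ve x)|u|^{m-1}u=0$, $1<m<5$, as it is transmitted or reflected by the medium. The $H^1$ defect left by the interaction is $O(\ve^n)$ if $a$ is of class $C^{n+1}$, $n\ge2$, and $O(e^{-\kappa/\ve})$ if $a$ is analytic. The medium need not be monotone. If $a^{(n)}$ has a jump, then for all but countably many transmitted speeds the defect is exactly of order $\ve^n$, so the soliton is not pure.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

This paper concerns the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
iu_t+u_{xx}+a_\ve(x)|u|^{m-1}u=0\quad\hbox{in }\R_t\times\R_x,\qquad a_\ve(x):=a(\ve x),\quad 1<m<5,
\end{equation}
with $\ve>0$ small. For $a\in C^1$ bounded with bounded derivative, \eqref{nls} is globally well posed in $H^1(\R)$, see \cite{Caz}. The flow preserves the \emph{mass} and the \emph{energy},
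\[
M[u]:=\frac12\int|u|^2,\qquad E[u]:=\frac12\int|u_x|^2-\frac1{m+1}\int a_\ve|u|^{m+1},
\]
while the \emph{momentum} $P[u]:=\frac12\ima\int\bar uu_x$ obeys
\begin{equation}\label{dP}
\frac d{dt}P[u]=\frac1{m+1}\int (a_\ve)_x|u|^{m+1}.
\end{equation}
Let $Q$ be the even positive $H^1$ solution of $Q''-Q+Q^m=0$, and $Q_c(x):=c^{1/(m-1)}Q(\sqrt c\,x)$. When $a\equiv1$, the equation has the \emph{soliton}
\[
R^0(t,x):=Q(x-v_0t)e^{iv_0x/2}e^{i(1-v_0^2/4)t},\qquad v_0>0 .
\]

\subsection{Statement of the problem}
We send this soliton from $x=-\infty$ into the medium, and ask how close the solution is to a single soliton as $t\to+\infty$. The effect of slow perturbations on solitons has been studied formally since Kaup and Newell \cite{KN}. For \eqref{nls}, the question was formulated and first treated rigorously by Mu\~noz \cite{Mu1}.

\subsection{Setting and hypotheses}
Throughout, $\inf a>0$ and $a(-\infty)=1$. We use one of the following conditions, for some $K,\mu>0$.
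\begin{itemize}
\item[(H$_n$)] $a\in C^{n+1}(\R)$ and $|a^{(j)}(r)|\le Ke^{-\mu|r|}$ for $1\le j\le n+1$.
\item[(H$_\omega$)] $a$ extends holomorphically to $|\ima r|<\mu$, where $|a'(r)|\le Ke^{-\mu|\re r|}$.
\end{itemize}
By conservation of mass and energy, a soliton located at $x=r/\ve$ should have scaling $a(r)^{4/(5-m)}$ and squared velocity
\[
W(r):=v_0^2+4\lambda_0\big(a(r)^{\frac4{5-m}}-1\big),\qquad\lambda_0:=\frac{5-m}{m+3}.
\]
We consider two regimes.
\begin{itemize}
\item[(T)] \emph{Transmission}: $\inf W>0$. We set $a_\infty:=a(+\infty)$ and $v_\infty:=W(+\infty)^{1/2}$.
\item[(R)] \emph{Reflection}: $W$ has a first zero $r_*$, and $W'(r_*)<0$. We set $a_\infty:=1$ and $v_\infty:=-v_0$.
\end{itemize}
By Sard's theorem, almost every $v_0>0$ falls in one of them. With $c_\infty:=a_\infty^{4/(5-m)}$, the \emph{outgoing solitons} and the \emph{defect} of a solution $u$ are
\[
R_\infty(\rho,\ga):=a_\infty^{-\frac1{m-1}}Q_{c_\infty}(x-\rho)e^{i\ga+\frac i2v_\infty(x-\rho)},\qquad
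d(t):=\inf_{\rho,\ga}\|u(t)-R_\infty(\rho,\ga)\|_{H^1}.
\]
A \emph{pure} soliton, in the sense of \cite{Mu1}, has $d(t)\to0$ as $t\to+\infty$.

\subsection{Previous analytic results}
For a slowly varying linear potential, the effective dynamics was justified on bounded time intervals by Bronski and Jerrard \cite{BJ}, Fr\"ohlich, Gustafson, Jonsson and Sigal \cite{FGJS}, and Holmer and Zworski \cite{HZ}. The last paper reaches times of order $\ve^{-1}|\log\ve|$ with an error close to $\ve^2$. In $\R^3$, Bambusi and Maspero \cite{BM} use normal forms of arbitrary order to control a soliton in a small potential for polynomially long times. Results for all time in $\R^3$, based on dispersive estimates, are given in \cite{CM,DSY}. For a different problem, the slow collision of two equal solitons with a polynomial nonlinearity, Moutinho \cite{Mo} obtains a defect smaller than any power of the speed.

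The closest work is \cite{Mu1}. For $a$ \emph{increasing}, its Theorem A gives, for all large $t$, the bound $d(t)\le K\ve$ when $2\le m<3$ and $a\in C^3$, and $d(t)\le K\ve^2$ when $3\le m<5$ and $a\in C^4$. Reflection by a decreasing medium is treated there as well. Long-time stability comes from the sign of \eqref{dP}. Two questions are left open: stability after transmission through a decreasing medium, and the nonexistence of pure solitons. The subsequent preprint \cite{Mu2} claims that the order $\ve^2$ is sharp; see Remark \ref{conflict}.

\subsection{Main Results}

\begin{thma}[Dynamics beyond all orders]
Let $1<m<5$ and let $v_0>0$ satisfy {\rm(T)} or {\rm(R)}. Assume either {\rm(H$_n$)} with $n\ge2$, or {\rm(H$_\omega$)}. There are $K,\mu,\kappa,\ve_0>0$ such that, with
\[
\delta:=\ve^n\ \hbox{ under {\rm(H$_n$)}},\qquad\delta:=e^{-\kappa/\ve}\ \hbox{ under {\rm(H$_\omega$)}},
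\]
the following holds for $0<\ve<\ve_0$.
\begin{enumerate}
\item \emph{Existence.} Exactly one solution $u\in C(\R,H^1)$ of \eqref{nls} is such that $\|u(t)-R^0(t)\|_{H^1}$ tends to zero at some exponential rate as $t\to-\infty$. If $a'\ge0$, uniqueness holds without assuming a rate.
\item \emph{Stability for all time.} There are $C^1$ functions $\rho,\ga$ such that, for all $t\ge K/\ve$,
\begin{equation}\label{main}
\|u(t)-R_\infty(\rho(t),\ga(t))\|_{H^1}+|\rho'(t)-v_\infty|+|\ga'(t)-c_\infty-\tfrac14v_\infty^2|\le K\big(\delta+e^{-\mu\ve t}\big).
\end{equation}
\end{enumerate}
\end{thma}

\begin{rem}
Under the very hypotheses of \cite[Theorem A]{Mu1}, the bounds $\ve$ and $\ve^2$ become $\ve^2$ and $\ve^3$. If $a$ satisfies every (H$_n$), the defect is smaller than every power of $\ve$. For $a(r)=\frac12(3+\tanh r)$ it is exponentially small. The smoothness of the nonlinearity plays no role. Since $a'$ may have any sign, Theorem A also settles the first question above.
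\end{rem}

\begin{rem}\label{conflict}
Theorem A with $n=3$ contradicts the lower bound of order $\ve^2$ stated in \cite[Theorem 1.3]{Mu2}. That bound is deduced from \cite[Theorem 1.4]{Mu2}. The latter asserts that $u$ ends $O(\ve^3)$-close to a soliton of scaling $c_\infty$ and velocity $\tilde v_\infty>0$, with $|\tilde v_\infty-v_\infty|\ge\kappa_0\ve^2$. This cannot hold, for reasons independent of the present paper: the closeness gives $E[u]=(\frac14\tilde v_\infty^2-\lambda_0c_\infty)M[Q]+O(\ve^3)$, and conservation of energy then forces $\tilde v_\infty=v_\infty+O(\ve^3)$.
\end{rem}

\subsection{Nonexistence of pure solitons}
We say that $a$ has a \emph{jump of order $n$} at $r_0$ if $a=a^\flat$ on $(-\infty,r_0]$ and $a=a^\sharp$ on $[r_0,\infty)$, where $a^\flat,a^\sharp$ have positive infimum, satisfy (H$_{n+1}$), and
\[
a^\sharp(r)-a^\flat(r)=\beta(r-r_0)^n+O(|r-r_0|^{n+1}),\qquad\beta\ne0.
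\]

\begin{thmb}[Exact order of the defect]
Let $1<m<5$. There is a countable set $\mathcal E\subset\R$, depending only on $m$, with the following property. Suppose that $a$ has a jump of order $n\ge2$ at $r_0$, and that {\rm(T)} holds. Then the conclusions of Theorem A hold with $\delta=\ve^n$. If moreover $a(r_0)^{2/(5-m)}W(r_0)^{-1/2}\notin\mathcal E$, then for all small $\ve$
\[
K^{-1}\ve^n\le\liminf_{t\to+\infty}d(t)\le\limsup_{t\to+\infty}d(t)\le K\ve^n .
\]
\end{thmb}

\begin{rem}
For a given $a$, only countably many speeds are excluded. For $n\ge5$ the medium can be chosen to satisfy all the hypotheses of \cite[Theorem A]{Mu1}. Thus that class contains media with no pure soliton, and every exponent $n\ge5$ occurs in it. We prove no lower bound for $C^\infty$ or analytic media, and we do not treat higher dimensions.
\end{rem}

\subsection{Main ideas of the proof}
The division of time into three regimes is that of \cite{Mu1}. Two ingredients are different.

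First, we expand the \emph{logarithm} of the solution. In this variable the nonlinearity is analytic for every $m$. We estimate the series with formal norms in the style of Boutet de Monvel and Kr\'ee \cite{BK}, with Nagumo-type weights. We then truncate at an order proportional to $1/\ve$, as in Neishtadt's averaging method \cite{Ne}.

Second, we replace the sign of \eqref{dP} by the almost monotonicity of a localized momentum. This strategy is due to Martel, Merle and Tsai \cite{MMT}, and convex weights in $x/t$ come from Graf \cite{Gr}. The estimate in \cite{MMT} needs a nonlinearity that is flat enough at the origin. For a subcritical power, the direct computation leaves an error of order $1/t$, which is not integrable. Lemma \ref{mono} removes this obstacle. We write the local conservation laws in terms of a potential and apply a maximum principle, using the sup-convolution familiar from viscosity solutions \cite{CIL}. The same lemma shows that emitted radiation is never reabsorbed, which is the last step of Theorem B.

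\medskip\noindent{\bf Notation.}
The constants $K,\mu>0$ do not depend on $\ve$ and may change from line to line. We write $\|\cdot\|$ for the $H^1$ norm, $\la g,h\ra:=\re\int g\bar h$, and $\la y\ra:=(1+y^2)^{1/2}$. We set $f(u):=|u|^{m-1}u$, with real differential $f'$, and $F(u):=|u|^{m+1}/(m+1)$. Finally $\theta:=\min(1,m-1)$, and $\chi$ is a smooth nondecreasing function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$.

Section \ref{s2} reduces Theorem A to three propositions. They are proved in Appendix \ref{app} and Sections \ref{s3} and \ref{s4}. Section \ref{s5} contains the proof of Theorem B.

\section{Proof of Theorem A}\label{s2}

In this section and the next, $a$ is either as in Theorem A, or has a jump of order $n\ge2$. In the second case we assume (T) and put $\delta=\ve^n$. Thus $\delta\le\ve^2$ in all cases.

\medskip\noindent{\bf Step 1. The incoming soliton.}
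\begin{prop}\label{P1}
Part {\rm(1)} of Theorem A holds, with $M[u]=M[Q]$ and $E[u]=(\frac14v_0^2-\lambda_0)M[Q]$.
\end{prop}

\noindent{\bf Step 2. The interaction.}
\begin{prop}\label{P2}
There are $K,\mu>0$ with the following property. Let $A\ge1$, $T:=A\ve^{-1}|\log\delta|$, and let $\ve$ be small depending on $A$. For each $t\in[0,T]$ the solution of Proposition \ref{P1} satisfies, for some $\rho,\ga$,
\[
\|u(t)-R_\infty(\rho,\ga)\|\le K(\delta+e^{-\mu\ve t}),\qquad|\rho-v_\infty t|\le K(\ve^{-1}+\delta t).
\]
\end{prop}

\noindent{\bf Last step. Large times.}
\begin{prop}\label{P3}
There are $A_0,K,\delta_0>0$ with the following property. Let $0<\delta_1<\delta_0$, $\ve\le1$ and $T\ge A_0\ve^{-1}|\log\delta_1|$. Suppose that a solution of \eqref{nls} satisfies $\|u(T)-R_\infty(\rho_T,\ga_T)\|\le\delta_1$, with $|\rho_T-v_\infty T|\le|v_\infty|T/10$. Then there are $C^1$ functions $\rho,\ga$ such that, for all $t\ge T$,
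\[
\|u(t)-R_\infty(\rho(t),\ga(t))\|+|\rho'(t)-v_\infty|+|\rho(T)-\rho_T|\le K\delta_1 .
\]
\end{prop}

\noindent{\bf End of the proof.}
Fix $A\ge A_0$ so large that $e^{-\mu\ve T}\le\delta$ in Proposition \ref{P2}, and apply Proposition \ref{P3} with $\delta_1=2K\delta$. We obtain $d(t)\le K(\delta+e^{-\mu\ve t})$ for all $t\ge0$. Moreover, for $t\ge K/\ve$ the soliton is centered at a point $\rho$ with $\rho/v_\infty\ge t/2$. Now \eqref{main} follows from Lemma \ref{fixed} below. This proves Theorem A and the upper bound in Theorem B. \qed

\section{Proof of Proposition \ref{P2}}\label{s3}

\noindent{\bf Step 1. Preliminaries.}
For $p=(\rho,\ga,v,k)$ with $k>0$, put $r:=\ve\rho$ and
\begin{equation}\label{Rp}
R_p:=\Big(\frac{k^2}{a(r)}\Big)^{\frac1{m-1}}Q(y)e^{i\Theta},\qquad y:=k(x-\rho),\quad\Theta:=\ga+\frac v2(x-\rho).
\end{equation}
Let $\omega:=k^2+v^2/4$ and $X^0(p):=(v,\omega,0,0)$. If $a$ is constant, $R_{p(t)}$ solves \eqref{nls} whenever $\dot p=X^0(p)$. Let $\ee_1,\dots,\ee_4$ be the derivatives of $R_p$ with respect to the components of $p$, computed with the number $a(r)$ frozen. They span the real space
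\[
\mathcal V_p=e^{i\Theta}\operatorname{span}\{Q',iQ,iyQ,\Lambda Q\},\qquad\Lambda Q:=\tfrac2{m-1}Q+yQ'.
\]
The matrix $\la \ee_j,i\ee_l\ra$ is invertible, because $\int yQQ'\neq0$ and $\int Q\Lambda Q\ne0$.

Let $\mathcal L\zeta:=-\zeta''+\zeta-f'(Q)\zeta$, and let $\mathcal U(\tau)$ be the group solving $i\zeta_\tau=\mathcal L\zeta$.

\begin{lem}[Weinstein \cite{We}]\label{wein}
For $1<m<5$ and $\zeta\in H^1$,
\begin{gather*}
\la\mathcal L\zeta,\zeta\ra\ge\mu\|\zeta\|^2-K\big(\la\zeta,Q\ra^2+\la\zeta,yQ\ra^2+\la\zeta,i\Lambda Q\ra^2\big),\\
\|\mathcal U(\tau)\zeta\|\le K\la\tau\ra\|\zeta\|.
\end{gather*}
\end{lem}

The group preserves the form $\la\cdot,i\cdot\ra$. By duality the second bound also holds in $H^{-1}$, and by interpolation in $L^2$.

The next statement is standard. It follows from the implicit function theorem and from differentiating the orthogonality conditions.

\begin{lem}[Modulation near a fixed soliton]\label{fixed}
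Fix $\bar a,k>0$ and $v\in\R$. Let $R(\rho,\ga)$ be given by \eqref{Rp} with $a(r)$ replaced by $\bar a$. As long as a solution $u$ is close to this family, there are $C^1$ functions $\rho,\ga$ such that $w:=u-R(\rho,\ga)$ is orthogonal to $yQe^{i\Theta}$ and $i\Lambda Qe^{i\Theta}$. The norm $\|w\|$ is comparable to the distance from $u$ to the family, and
\[
|\rho'-v|+|\ga'-\omega|\le K\big(\|w\|+\|(a_\ve-\bar a)f(R)\|_{L^2}\big).
\]
\end{lem}

For bounded $U\ne0$ and $z$, the remainder $\mathcal N:=f(U+z)-f(U)-f'(U)z$ satisfies
\begin{equation}\label{N}
|\mathcal N|\le K|z|^{1+\theta},\qquad|\mathcal N|\le K|U|^{\theta-1}|z|^2.
\end{equation}
To see this, separate the cases $|z|\le|U|/2$ and $|z|>|U|/2$.

\medskip\noindent{\bf Step 2. Construction of the approximate solution.}
We restrict $(v,k)$ to a compact rectangle $\mathcal K\subset\R\times(0,\infty)$. Its interior is to contain the closure of the set of points $(\pm W(r)^{1/2},a(r)^{2/(5-m)})$ with $W(r)\ge0$. Put $\vs:=\ve e^{-\mu|r|}$.

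\begin{prop}\label{approx}
There are a vector field $X(p)$ and a complex function $\phi(p,y)$, of class $C^1$ in $p$, such that
\begin{gather}
|\phi|\le\frac{\theta|y|}{10},\qquad|\partial_y^l\phi|+|\partial_y^l\partial_p\phi|\le K\vs\la y\ra^K\quad(0\le l\le3),\label{phi}\\
|X-X^0|\le K\vs,\qquad X_v=\frac{8\ve k^2a'(r)}{(m+3)a(r)}+O(\ve^2).\label{X}
\end{gather}
Moreover, for $U_p:=R_pe^{\phi}$, the error $S_p:=iX\cdot\partial_pU_p+(U_p)_{xx}+a_\ve f(U_p)$ satisfies
\begin{equation}\label{S}
\|S_p\|\le K\delta\vs\quad\hbox{under {\rm(H$_n$)} or {\rm(H$_\omega$)}},\qquad
\|S_p\|\le K\ve^n\big(\ve\vs+e^{-\mu|\rho-\rho_0|}\big)\quad\hbox{for a jump},
\end{equation}
where $\rho_0:=r_0/\ve$.
\end{prop}

\subsection{The equation for the logarithm}
We look for $\phi=\int_0^y\psi$, with $\psi=\psi(r,v,k,y)$ vanishing at $y=0$. We write
\[
X=X^0+\big(k\xi_\rho,\ \tfrac12vk\xi_\rho+k^2\xi_\ga,\ 2k^3\xi_v,\ k^3\xi_k\big),\qquad\xi=\xi(r,v,k)\in\R^4 .
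\]
Let $q:=Q'/Q=-\tanh(\frac{m-1}2y)$ and $\mathsf a:=a(r+\ve y/k)/a(r)-1$. Since $q'+q^2=1-Q^{m-1}$, differentiating $\log U_p$ gives $S_p=k^2U_p\mathcal R$, where $\mathcal R=\mathcal T(\psi,\xi)+\mathcal B(\psi,\xi)$ and
\begin{align*}
\mathcal T:={}&\psi_y+2q\psi+(m-1)Q^{m-1}\re\phi-\xi_\ga-\xi_vy-i\xi_\rho q+i\xi_k\big(\tfrac2{m-1}+yq\big),\\
\mathcal B:={}&\psi^2+Q^{m-1}\big[(1+\mathsf a)e^{(m-1)\re\phi}-1-(m-1)\re\phi\big]+i(\xi_ky-\xi_\rho)\psi\\
&-\frac{i\ve a'(r)(v+k\xi_\rho)}{(m-1)k^2a(r)}+\frac i{k^2}\big[\ve(v+k\xi_\rho)\partial_r+2k^3\xi_v\partial_v+k^3\xi_k\partial_k\big]\phi .
\end{align*}

\subsection{The linear problem}
For $j\ge1$ let $\ww_j(y):=(j+|y|)^j$. The inequality $(1+s/j)^j\ge1+s$, valid for $s\ge0$, gives the last two of the following relations:
\begin{equation}\label{w}
\ww_j\ww_l\le\ww_{j+l},\qquad j^j(1+|y|)\le\ww_j,\qquad j^j(l+|y|)^{l+1}\le\ww_{j+l}.
\end{equation}
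Also, $\ww_j(s)\le e^{|s|-|y|}\ww_j(y)$ when $|s|\ge|y|$.

\begin{lem}\label{lin}
Suppose $g\in C^1(\R)$ and $|g|+|g'|\le\ww_j$. Then $\mathcal T(\psi,\xi)=g$ has a unique solution with $\psi(0)=0$ and $\psi$ polynomially bounded. With $K$ independent of $j$,
\[
|\psi|+|\psi'|+|\psi''|\le K\ww_j,\qquad|\xi|\le Kj^j.
\]
\end{lem}

\begin{proof}
Put $G_1:=\re g+\xi_\ga+\xi_vy$, $G_2:=\ima g+\xi_\rho q-\xi_k(\frac2{m-1}+yq)$ and $w:=Q\re\phi$. The equation implies
\begin{equation}\label{wr}
(Q'w'-Q''w)'=QQ'G_1,\qquad(Q^2\ima\psi)'=Q^2G_2 .
\end{equation}
The two expressions in parentheses vanish at $0$. For a polynomially bounded solution they also vanish at $\pm\infty$. We must therefore impose
\begin{equation}\label{solv}
\int_0^{\pm\infty}QQ'G_1=\int_0^{\pm\infty}Q^2G_2=0 .
\end{equation}
With $I:=\int_0^\infty Q^2$, we have
\[
\int_0^{\pm\infty}QQ'=-\frac{Q(0)^2}2,\qquad\int_0^{\pm\infty}yQQ'=\mp\frac I2,\qquad\int_0^{\pm\infty}Q\Lambda Q=\pm\frac{5-m}{2(m-1)}I.
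\]
Hence \eqref{solv} determines $\xi$. Since $\ww_j\le j^je^{|y|}$ and $Q^2\le Ke^{-2|y|}$, we get $|\xi|\le Kj^j$. By \eqref{w}, $|G_1|+|G_2|\le K\ww_j$.

Let $\psi$ solve the linear differential equation with this $\xi$ and zero data at $y=0$. On $[-1,1]$ it is $O(j^j)$. For $y\ge1$, we integrate \eqref{wr} from $+\infty$. Here $Q'w'-Q''w=Q'^2(\re\phi/q)'$ and $\int_y^\infty e^{-2s}\ww_j(s)ds\le e^{-2y}\ww_j(y)$. This yields
\[
|\ima\psi|+|(\re\phi/q)'|\le K\ww_j,\qquad\hbox{and then}\qquad|\phi|\le Ky\ww_j.
\]
As $q'$ decays exponentially, $|\psi|\le K\ww_j$. The case $y\le-1$ is the same. The bounds on $\psi'$ and $\psi''$ follow from the equation.
\end{proof}

\subsection{The formal solution}
Insert $\psi=\sum_{j\ge1}\ve^j\psi^{[j]}$ and $\xi=\sum_{j\ge1}\ve^j\xi^{[j]}$ into $\mathcal R=0$. The coefficient of $\ve^j$ in $\mathcal B$ involves only terms of order less than $j$. So Lemma \ref{lin} determines the coefficients recursively. By induction, $\psi^{[j]}$ is a finite sum of terms
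\begin{equation}\label{struct}
C(a(r),v,k)\,a^{(l_1)}(r)\cdots a^{(l_s)}(r)\,h(y),\qquad l_i\ge1,\quad l_1+\dots+l_s=j,
\end{equation}
with $C$ smooth and $|h|+|h'|+|h''|\le K_j\la y\ra^j$. The same holds for $\xi^{[j]}$, with $h$ constant. At first order $\re g=-\frac{a'}{ak}yQ^{m-1}$. From \eqref{solv} and $\int Q^{m+1}=\frac{2(m+1)}{m+3}\int Q^2$ we find
\begin{equation}\label{xi1}
\xi_v^{[1]}=\frac{4a'}{(m+3)ak}.
\end{equation}

\begin{lem}[Growth of the coefficients]\label{gev}
Assume {\rm(H$_\omega$)}. With $K$ independent of $j$,
\[
|\psi^{[j]}|+|\psi^{[j]}_y|+|\psi^{[j]}_{yy}|\le K^je^{-\mu|r|}\ww_j(y),\qquad|\xi^{[j]}|\le K^je^{-\mu|r|}j^j .
\]
The first derivatives with respect to $(r,v,k)$ obey the same bounds.
\end{lem}

\begin{proof}
We regard $\re\psi$ and $\ima\psi$ as separate unknowns and continue each holomorphically in $(r,v,k)$. Fix a real point $(\bar r,\bar v,\bar k)$, and a polydisc $\mathbb D$ around it of small fixed radius. Let $\mathsf d\le1$ be the distance to $\partial\mathbb D$ in the maximum norm. For $b>0$, let $\mathcal A$ be the space of formal series $g=\sum_{j\ge1}\ve^jg_j$, with coefficients holomorphic on $\mathbb D$ and $C^1$ in $y$, such that
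\[
|g|_{\mathcal A}:=\sum_{j\ge1}b^j[g_j]_j<\infty,\qquad[g_j]_j:=\sup_{\mathbb D\times\R}\mathsf d^{\,j-1}\frac{|g_j|+|\partial_yg_j|}{\ww_j(y)} .
\]
By \eqref{w}, $\mathcal A$ is a Banach algebra, and $|\ve|_{\mathcal A}=b$. By Lemma \ref{lin}, $\mathcal T^{-1}$ is bounded on $\mathcal A$, uniformly in $b$.

Let $\xi\in\mathcal A$ be independent of $y$, and let $\partial$ be one of $\partial_r,\partial_v,\partial_k$. We claim that
\begin{equation}\label{alg}
|y\xi|_{\mathcal A}\le|\xi|_{\mathcal A},\qquad|\la y\ra^{-1}\phi|_{\mathcal A}\le K|\psi|_{\mathcal A},\qquad|\xi\,\partial\phi|_{\mathcal A}\le K|\xi|_{\mathcal A}|\psi|_{\mathcal A}.
\end{equation}
The first bound follows from \eqref{w}, and the second from the monotonicity of $\ww_j$ in $|y|$. For the third, Cauchy's formula on a circle of radius $\mathsf d/(l+1)$ gives $|\partial\psi_l|\le Kl\,\mathsf d^{-l}\ww_l[\psi_l]_l$. Integration in $y$ recovers the factor $l$:
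\[
|\partial\phi_l|+|\partial\psi_l|\le K\mathsf d^{-l}(l+|y|)^{l+1}[\psi_l]_l .
\]
We multiply by $|\xi_j|\le\mathsf d^{1-j}j^j[\xi_j]_j$ and use the last relation in \eqref{w}. This proves \eqref{alg}.

The $C^1$ norm of $Q^{m-1}\la y\ra^l$ is at most $K^ll!$. Hence $|Q^{m-1}(\re\phi)^l/l!|_{\mathcal A}\le(K|\psi|_{\mathcal A})^l$, and the exponential series in $\mathcal B$ converges for small $|\psi|_{\mathcal A}$. Cauchy's estimates for $a'$ give $|\mathsf a|_{\mathcal A}\le Kbe^{-\mu|\bar r|}$ for small $b$.

It follows that $|\mathcal B(0,0)|_{\mathcal A}\le Kbe^{-\mu|\bar r|}$, and that $\mathcal B$ has Lipschitz constant at most $K(b+b_1)$ on a ball of small radius $b_1$. Fix $b_1$ and then $b$ small. The map $-\mathcal T^{-1}\mathcal B$ is then a contraction of that ball, and its fixed point has norm at most $Ke^{-\mu|\bar r|}$. By uniqueness in the recursion, this fixed point is the formal solution. Lemma \ref{lin} also bounds its $y$-derivatives. Restricting to the polydisc of half the radius and using Cauchy's formula once more, we obtain the lemma.
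\end{proof}

\subsection{Truncation. Proof of Proposition \ref{approx}}
Under (H$_\omega$), let $N=Y=\lfloor\eta_0/\ve\rfloor$, with $\eta_0>0$ small and fixed. Under (H$_n$), let $N=n$ and $Y=\ve^{-1/2}$. We define $\xi$ as the sum of the first $N$ terms of its series. We define $\phi$ as the corresponding sum multiplied by a smooth cutoff of $y/Y$, equal to $1$ for $|y|\le Y/2$ and to $0$ for $|y|\ge Y$.

Under (H$_\omega$), we have $\ve(j+|y|)\le2\eta_0$ for $j\le N$ and $|y|\le Y$. By Lemma \ref{gev}, the truncated sum for $\psi$ is bounded both by $K\eta_0$ and by $K\vs\la y\ra$. Its derivatives obey the same bounds, and $\xi=O(\vs)$. Together with \eqref{xi1}, this gives \eqref{phi} and \eqref{X}. Under (H$_n$) they follow from \eqref{struct} and \eqref{xi1}.

\emph{The region $|y|\le Y/2$.} Assume (H$_\omega$). Keep $N,r,v,k,y$ fixed, and let $\ve$ be replaced by a complex number of modulus at most $e\ve$. For small $\eta_0$, the same estimates show that $\mathcal R$ and $\mathcal R_y$ are holomorphic on this disc and bounded by $KN^2e^{-\mu|r|}$. They vanish to order $N+1$ at the origin. By the Schwarz lemma,
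\[
|\mathcal R|+|\mathcal R_y|\le KN^2e^{-N}e^{-\mu|r|}.
\]
Assume now (H$_n$), and replace $\mathsf a$ by its Taylor polynomial of degree $n$. The error and its $y$-derivative are $O(\ve^n\vs\la y\ra^{n+1})$. What remains is smooth in $\ve$, vanishes to order $n+1$, and involves derivatives of $a$ of order at most $n+1$. Each of its terms contains at least one such derivative. Taylor's formula gives $|\mathcal R|+|\mathcal R_y|\le K\ve^n\vs\la y\ra^K$.

\emph{The region $|y|\ge Y/2$.} Here \eqref{phi} and \eqref{X} give $|\mathcal R|+|\mathcal R_y|\le K\vs\la y\ra^Ke^{K\ve|y|}$, while $|U_p|\le Ke^{-9|y|/10}$. This region contributes at most $K\vs e^{-Y/4}$ to $\|S_p\|$. The first bound in \eqref{S} follows, with $\kappa=\eta_0/8$.

\emph{The case of a jump.} Let $(\phi^\flat,X^\flat,U^\flat)$ and $(\phi^\sharp,X^\sharp,U^\sharp)$ be the objects just constructed, at order $n+1$, for $a^\flat$ and $a^\sharp$. Put
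\[
(\phi,X):=(\phi^\flat,X^\flat)+\chi(\rho-\rho_0)(\phi^\sharp-\phi^\flat,X^\sharp-X^\flat).
\]
Let $1\le L\le\ve^{-1/2}$ and $|\rho-\rho_0|\le KL$. Then $|(a^\sharp-a^\flat)^{(l)}(r)|\le K(\ve L)^{(n-l)_+}$. By \eqref{struct}, a factor $a^{(l)}$ always comes with at least $l$ powers of $\ve$. Therefore
\begin{equation}\label{glue}
\|U_p-U_p^\flat\|_{H^3}+\|\partial_p(U_p-U_p^\flat)\|+|X-X^\flat|\le K\ve^nL^n,
\end{equation}
and \eqref{phi}, \eqref{X} still hold.

For $\rho\le\rho_0-1$ we have $U_p=U_p^\flat$, and $S_p$ differs from the error for $a^\flat$ by $(a-a^\flat)(\ve x)f(U^\flat_p)$. This term has norm at most $K\ve^ne^{-\mu|\rho-\rho_0|}$. The case $\rho\ge\rho_0+1$ is symmetric. For $|\rho-\rho_0|\le1$, the same comparison with $L=1$ gives $\|S_p\|\le K\ve^n$. \qed

\medskip\noindent{\bf Step 3. Stability in the interaction region.}

\subsection{Modulation}
For $t$ near $-\infty$, the implicit function theorem gives a $C^1$ curve $p(t)$ such that
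\begin{equation}\label{orth}
u=U+z,\qquad U:=U_{p(t)},\qquad\la z,i\ee_j\ra=0\quad(1\le j\le4).
\end{equation}
By Proposition \ref{P1}, $\|z\|$ and $\rho-v_0t$ decay exponentially as $t\to-\infty$. Let $t^*\le T$ be maximal such that, on $(-\infty,t^*]$, the decomposition exists and
\begin{equation}\label{boot}
(v,k)\in\mathcal K,\qquad\|z\|\le\ve,\qquad\int_{-\infty}^t\big(\|z\|+\ve\|z\|^{m-1}\big)\le1 .
\end{equation}
The constants below do not depend on $A$ or $t^*$. Write $E'(U)=-U_{xx}-a_\ve f(U)$ and $E''(U)=-\partial_x^2-a_\ve f'(U)$. Then
\begin{equation}\label{z}
iU_t=E'(U)+g,\qquad iz_t=E''(U)z-a_\ve\mathcal N-g,\qquad g:=S_p+i(\dot p-X)\cdot\partial_pU .
\end{equation}
Differentiating \eqref{orth}, we get
\[
\la g,\ee_j\ra=\la z,E''(U)\ee_j-i\partial_t\ee_j\ra-\la a_\ve\mathcal N,\ee_j\ra.
\]
For constant $a$, differentiating $iX^0\cdot\partial_pR_p=E'(R_p)$ in $p$ shows that $E''(R_p)\ee_j-iX^0\cdot\partial_p\ee_j\in i\mathcal V_p$. This space is orthogonal to $z$. By \eqref{phi} and \eqref{X}, the first term on the right is therefore $O((\vs+|\dot p-X|)\|z\|)$. By \eqref{phi}, $|U|^{\theta-1}Q\le Ke^{-9\theta|y|/10}$, so the second term is $O(\|z\|^2)$ by \eqref{N}. Since $\partial_{p_j}U=\ee_j+O(\vs)$ in $H^1$, we conclude that
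\begin{equation}\label{mod}
|\dot p-X|+\|g\|\le K\big(\|S_p\|+\vs\|z\|+\|z\|^2\big)\le K\ve(\vs+\|z\|).
\end{equation}

\subsection{The trajectory}
We have
\[
M[R_p]=a(r)^{-\frac2{m-1}}k^{\frac{5-m}{m-1}}M[Q],\qquad E[R_p]=(\tfrac14v^2-\lambda_0k^2)M[R_p]+O(\vs).
\]
The conservation laws, together with \eqref{X} and \eqref{mod}, give
\begin{equation}\label{cons}
|k^2-a(r)^{\frac4{5-m}}|+|v^2-W(r)|+|\dot\rho-v|\le K(\vs+\|z\|),\qquad\dot v=\frac\ve2W'(r)+O(\ve^2).
\end{equation}
In particular $(v,k)$ stays in the interior of $\mathcal K$.

In case (T), it follows that $\dot\rho\ge\mu$. In case (R), fix a small interval $J$ centered at $r_*$ on which $W'\le-\mu$. By \eqref{cons}, $r$ never reaches the right end of $J$, and $|v|\ge\mu$ to the left of $J$. While $r\in J$ we have $\dot v\le-\mu\ve$. So $r$ leaves $J$ within a time $K/\ve$. It does so through the left end, with $v<0$, and never returns.

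In both cases, until $r$ first reaches $0$ or $J$, we have $|\dot\rho-v_0|\le K(e^{-\mu|r|}+\|z\|)$. By \eqref{boot}, $\rho=v_0t+O(1/\ve)$ during that stage. Consequently, for $t\le t^*$,
\begin{equation}\label{esc}
|r(t)|\ge\mu\ve|t|-K,\qquad\hbox{and $r,v$ have the sign of $v_\infty$ when }t\ge K/\ve.
\end{equation}

\subsection{Energy functional for $z$}
Let $E_2:=E[u]-E[U]-\la E'(U),z\ra$ and
\[
\mathcal F:=E_2+\omega M[z]-vP[z].
\]
By \eqref{phi} and \eqref{N}, $\mathcal F$ equals $\frac12\la\mathcal L\cdot,\cdot\ra$, suitably rescaled and evaluated at $e^{-i\Theta}z$, up to an error $O(\ve\|z\|^2+\|z\|^{2+\theta})$. Lemma \ref{wein} and \eqref{orth} show that $\mathcal F$ is comparable to $\|z\|^2$.

Put $F_2:=F(u)-F(U)-\re(f(U)\bar z)$. From \eqref{z},
\begin{align*}
\tfrac d{dt}E_2&=-\la a_\ve\mathcal N,U_t\ra-\la g,i(E'(u)-E'(U))\ra,\\
\tfrac d{dt}M[z]&=\la a_\ve\mathcal N,iU\ra-\la iz,g\ra,\\
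\tfrac d{dt}P[z]&=\la a_\ve\mathcal N,U_x\ra+\int(a_\ve)_xF_2-\la z_x,g\ra .
\end{align*}
The second line uses $f'(U)(iU)=if(U)$. The third uses $\partial_xF_2=\re[(f(u)-f(U))\bar z_x+\mathcal N\bar U_x]$. All three are legitimate for $H^1$ solutions. Indeed, each quantity is the value of a functional at $u$, whose derivative is known, minus terms affine in $z$; and $U\in C(H^3)\cap C^1(H^1)$. Adding up,
\[
\dot{\mathcal F}=-\la a_\ve\mathcal N,U_t-i\omega U+vU_x\ra-v\int(a_\ve)_xF_2+\dot\omega M[z]-\dot vP[z]+O(\|g\|\|z\|).
\]
Now $|U_t-i\omega U+vU_x|\le K(\vs+|\dot p-X|)\la y\ra^K|U|$ and $|F_2|\le K(|U|^{m-1}|z|^2+|z|^{m+1})$. With \eqref{N}, \eqref{X} and \eqref{mod}, this yields
\[
|\dot{\mathcal F}|\le K\|S_p\|\,\mathcal F^{1/2}+K\big(\vs+\|z\|+\ve\|z\|^{m-1}\big)\mathcal F.
\]
The coefficient of $\mathcal F$ has bounded integral, by \eqref{boot} and \eqref{esc}. Since $\mathcal F\to0$ at $-\infty$, Gronwall's lemma gives
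\begin{equation}\label{zest}
\|z(t)\|\le K\int_{-\infty}^t\|S_{p(s)}\|\,ds\le K\delta\min(1,e^{\mu\ve t}).
\end{equation}
The last inequality uses \eqref{S} and \eqref{esc}, and also $\dot\rho\ge\mu$ in the case of a jump.

\medskip\noindent{\bf Final step. Conclusion.}
By \eqref{zest}, the integral in \eqref{boot} is at most $KA(\delta/\ve+\delta^{m-1})|\log\delta|$. This tends to $0$ with $\ve$, because $\delta\le\ve^2$. Also $\|z\|\le K\ve^2$. Hence $t^*=T$. For $K/\ve\le t\le T$, estimates \eqref{cons}, \eqref{esc} and \eqref{zest} give
\[
|a(r)-a_\infty|+|k^2-c_\infty|+|v-v_\infty|+|\dot\rho-v_\infty|+\|u-R_p\|\le K(\delta+e^{-\mu\ve t}).
\]
For $0\le t\le K/\ve$ we have $|\rho|\le K/\ve$, and the proposition is trivial. \qed

\section{Proof of Proposition \ref{P3}}\label{s4}

\noindent{\bf Step 1. Monotonicity.}
Let $u$ be an $H^1$ solution of $iu_t+u_{xx}+b(x)f(u)=0$, where $b\in C^1$ and $b,b'$ are bounded. Define
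\[
\nn:=|u|^2,\qquad\jj:=2\ima(\bar uu_x),\qquad\Pi_\sigma:=|2u_x-i\sigma u|^2-\tfrac{2(m-1)}{m+1}b|u|^{m+1}.
\]
Then $\Pi_\sigma=\Pi_0-2\sigma\jj+\sigma^2\nn$, and the usual local conservation laws hold in the sense of distributions:
\begin{equation}\label{laws}
\nn_t+\jj_x=0,\qquad\jj_t+(\Pi_0-\nn_{xx})_x=\tfrac4{m+1}b'|u|^{m+1}.
\end{equation}
Fix $\sigma_1<\sigma_2$. Let $\Phi$ be a smooth convex function vanishing near $-\infty$, such that $\Phi''$ has integral $1$ and compact support in $(\sigma_1,\sigma_2)$. For $t>0$ put
\[
\mathcal I(t):=\int\Phi''(\sigma)\int_{\sigma t}^\infty(\jj-\sigma\nn)\,dx\,d\sigma,\qquad\Gamma(t):=\int_{\sigma_1t}^\infty|b'||u|^{m+1}dx.
\]
With $\Phi$ and its derivatives evaluated at $x/t$, we have $\mathcal I=\int[\Phi'\jj+(\Phi-\frac xt\Phi')\nn]dx$. By \eqref{laws},
\begin{equation}\label{dI}
\mathcal I'(t)=\frac1t\int\Phi''\,\Pi_{x/t}-\frac1{t^3}\int\Phi^{(4)}\nn+\frac4{m+1}\int\Phi'b'|u|^{m+1}.
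\end{equation}

\begin{lem}[Almost monotonicity for all time]\label{mono}
Let $\eta:=(m-1)/32$. Suppose that
\[
\|u(t)\|_{H^1(\sigma_1t,\sigma_2t)}\le D\le1\qquad\hbox{for }t_1\le t\le t_2,
\]
and that $t_1\ge K$. Then
\[
\mathcal I(t_2)\ge\mathcal I(t_1)-KD^2t_1^{-\eta/2}-K\int_{t_1}^{t_2}\Gamma .
\]
The constant $K$ depends only on $m,\sigma_1,\sigma_2,\Phi$ and $\|b\|_{L^\infty}$.
\end{lem}

\begin{proof}
By summing over dyadic intervals, we may assume that $t_1=T$ and $t_2\le2T$. By \eqref{dI},
\begin{equation}\label{lip}
|\mathcal I'|\le KD^2/T+2\Gamma.
\end{equation}
Let $\Delta:=T^{1-\eta/2}$. If $t_2\le T+\Delta$, the claim follows from \eqref{lip}. So we assume $t_2>T+\Delta$.

\emph{A potential for the conservation laws.}
Choose $\nu>0$ with $\operatorname{supp}\Phi''\subset[\sigma_1+2\nu,\sigma_2-2\nu]$, and fix $\sigma$ in this support. Let $\ell:=T^{1/2}$. For $t\in[T,t_2]$ and $|s|\le\nu T$, put
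\[
\chi_s:=\chi\Big(\frac{x-\sigma t-s}\ell\Big),\qquad H(t,s):=\int\chi_s\nn,\qquad G(t,s):=\int\chi_s(\jj-\sigma\nn).
\]
By \eqref{laws}, $H_t=-G_s$. So there is a $C^2$ function $\Psi(t,s)$ with
\[
\Psi_t=G,\qquad\Psi_s=H(T,0)-H .
\]
Its second derivatives are
\begin{equation}\label{Psi2}
\Psi_{ss}=\int(\partial_x\chi_s)\nn,\qquad\Psi_{tt}=\int(\partial_x\chi_s)\Pi_\sigma-\int(\partial_x^3\chi_s)\nn+\frac4{m+1}\int\chi_sb'|u|^{m+1}.
\end{equation}
The quantity $\int\chi(\frac{x-\sigma t}{\nu T})\nn$ differs from $H(t,s)$ by at most $D^2$, and its time derivative is $O(D^2/T)$. Hence $|\Psi_s|\le KD^2$.

\emph{Selection of a region of small mass.}
Let $B:=D^2T^{\eta-1}$ and
\[
\Psi^*(t):=\max_{|s|\le\nu T}\big[\Psi(t,s)-\tfrac12Bs^2\big].
\]
This function is continuous. Since $|\Psi_s|\le KD^2$, any maximizer $s_t$ satisfies $|s_t|\le KT^{1-\eta}$, and
\begin{equation}\label{supc}
0\le\Psi^*(t)-\Psi(t,0)\le KD^2T^{1-\eta}.
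\end{equation}
For large $T$, the points $s_t\pm3\ell$ are admissible. Comparing the values at these two points with the maximum, we find
\[
\int(3\ell-|s-s_t|)_+\Psi_{ss}(t,s)\,ds=\Psi(t,s_t+3\ell)+\Psi(t,s_t-3\ell)-2\Psi(t,s_t)\le9B\ell^2 .
\]
Let $I:=\{x:|x-\sigma t-s_t|\le\ell\}$. By \eqref{Psi2}, the left side is at least $\ell\int_I\nn$. Thus
\[
\int_I\nn\le9B\ell,\qquad\|u\|_{L^\infty(I)}^2\le K(B\ell)^{1/2},
\]
where the second bound follows from the first by the Gagliardo--Nirenberg inequality.

The derivatives of $\chi_{s_t}$ are supported in $I$. We discard the nonnegative part of $\Pi_\sigma$ in \eqref{Psi2}. Since $\eta<1/8$, we have $B\ell\le T^{-3/8}$, and so
\[
\Psi_{tt}(t,s_t)\ge-KB\big((B\ell)^{\frac{m-1}4}+\ell^{-2}\big)-2\Gamma(t)\ge-K_1D^2T^{-1-2\eta}-2\Gamma(t).
\]

\emph{Convexity.}
At each $t$, the function $\Psi^*$ is touched from below by $t'\mapsto\Psi(t',s_t)-\frac12Bs_t^2$. A continuous function is convex if it is touched from below, at every interior point, by a $C^2$ function with nonnegative second derivative at that point. Therefore
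\[
\Psi^*(t)+\tfrac12K_1D^2T^{-1-2\eta}(t-T)^2+2\int_T^t(t-t')\Gamma(t')\,dt'
\]
is convex on $[T,t_2]$. We compare its slopes over $[T,T+\Delta]$ and $[t_2-\Delta,t_2]$. By \eqref{supc},
\[
\frac1\Delta\int_{t_2-\Delta}^{t_2}G(t,0)\,dt\ge\frac1\Delta\int_T^{T+\Delta}G(t,0)\,dt-KD^2T^{-\eta/2}-2\int_T^{t_2}\Gamma .
\]
Now integrate against $\Phi''(\sigma)d\sigma$. For a given $x$, the weights $\chi_0$ and $\mathbf 1_{x>\sigma t}$ differ only on a set of $\sigma$ of length $2\ell/t$. Hence $\int\Phi''G(t,0)d\sigma=\mathcal I(t)+O(D^2\ell/T)$. Finally, \eqref{lip} allows us to replace the two time averages by $\mathcal I(t_2)$ and $\mathcal I(T)$, with an admissible error.
\end{proof}

\noindent{\bf Step 2. Energy estimates.}
Changing $x$ into $-x$ if necessary, we assume that $v:=v_\infty>0$ and that $a_\infty$ is the limit of $a$ at $+\infty$. Let $\omega:=c_\infty+v^2/4$. Decompose $u=R+w$ by Lemma \ref{fixed}, with $R=R_\infty(\rho,\ga)$. We work on a maximal interval starting at $T$ on which
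\[
\|w\|\le K^*\delta_1,\qquad\rho(t)\ge\tfrac34vt .
\]
The constant $K^*$ will be fixed at the end, and $\delta_0$ is small depending on $K^*$. We take $A_0$ so large that the terms $e^{-\mu\ve t}$ below are at most $\delta_1^2$. Then $|\rho'-v|\le KK^*\delta_1$, which strictly improves the bound on $\rho$.

Apply Lemma \ref{mono} with $b=a_\ve$, $\sigma_1=v/4$, $\sigma_2=v/2$ and $D=2K^*\delta_1$. Here $\Gamma(t)\le K\ve e^{-\mu\ve t}$. For $\sigma\in(\sigma_1,\sigma_2)$, put
\[
\mathcal G_\sigma:=E[u]+\omega M[u]-vP[u]+\frac v4\int_{-\infty}^{\sigma t}(\jj-\sigma\nn)
=E[u]+\Big(\omega-\frac{v\sigma}2\Big)M[u]-\frac v4\int_{\sigma t}^\infty(\jj-\sigma\nn).
\]
Let $\mathcal G:=\int\Phi''(\sigma)\mathcal G_\sigma\,d\sigma$. By the second expression, $\mathcal G+\frac v4\mathcal I$ is constant in time. Thus
\begin{equation}\label{Gm}
\mathcal G(t)\le\mathcal G(T)+K(K^*\delta_1)^2T^{-\eta/2}+K\delta_1^2 .
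\end{equation}

We now expand the first expression. The soliton $R$ is a critical point of $E+\omega M-vP$ when $a_\ve$ is replaced by $a_\infty$; let $\mathcal G_\infty$ be the critical value. Both $(a_\ve-a_\infty)R$ and the part of $R$ in $\{x<\sigma t\}$ are $O(e^{-\mu\ve t})$. Hence
\[
\mathcal G_\sigma=\mathcal G_\infty+\mathcal Q_\sigma(w)+O\big(\|w\|^{2+\theta}+e^{-\mu\ve t}\big),
\]
where, with $\tilde w:=e^{-\frac i2v\max(x,\sigma t)}w$,
\[
2\mathcal Q_\sigma(w)=\int\big(|\tilde w_x|^2+c_\infty|\tilde w|^2\big)-a_\infty\la f'(R)w,w\ra+\frac v2\Big(\frac v2-\sigma\Big)\int_{-\infty}^{\sigma t}|w|^2 .
\]
The last term is nonnegative. On $\{x>\sigma t\}$, the function $\tilde w$ equals $e^{-i\Theta}w$ up to a constant phase. Conservation of mass gives $|\la w,R\ra|\le K\delta_1+\|w\|^2$, and the other two scalar products in Lemma \ref{wein} vanish by construction. That lemma therefore yields $\mathcal Q_\sigma(w)\ge\mu\|w\|^2-K\delta_1^2$, uniformly in $\sigma$. Also $\mathcal Q_\sigma(w)\le K\|w\|^2$.

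Averaging in $\sigma$ and using \eqref{Gm}, we obtain
\[
\|w(t)\|^2\le K\delta_1^2+K(K^*\delta_1)^2T^{-\eta/2}+K(K^*\delta_1)^{2+\theta}.
\]
Choose $K^*$ large, and then $\delta_0$ small, which also makes $T$ large. The right side is then at most $\frac14(K^*\delta_1)^2$. So the maximal interval is $[T,\infty)$. \qed

\section{Proof of Theorem B}\label{s5}

Only the lower bound remains to be proved.

\medskip\noindent{\bf Step 1. Outgoing linear waves and the set $\mathcal E$.}
We use Cook's construction of wave operators. Let $l\ge1$ be an integer and $H_0:=1-\partial_y^2$. Let $h\ne0$ have Fourier transform $\hat h\in C_c^\infty(l,l+1)$, and put $\zeta^0(\tau):=e^{-i\tau H_0}h$. The group velocity of this wave is at least $2l$. By nonstationary phase, for every $j$,
\begin{equation}\label{nsp}
|\zeta^0|+|\zeta^0_y|\le K_{j,l}\|\hat h\|_{C^j}(\tau+|y|)^{-j}\qquad(\tau\ge1,\ y\le l\tau).
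\end{equation}
By Lemma \ref{wein}, the formula
\[
\zeta[h](\tau):=\zeta^0(\tau)-\int_\tau^\infty\mathcal U(\tau-s)\big[if'(Q)\zeta^0(s)\big]ds
\]
defines a solution of $i\zeta_\tau=\mathcal L\zeta$ with the following properties.
\begin{enumerate}
\item $\|\zeta[h](\tau)-\zeta^0(\tau)\|=O(\tau^{-j})$ as $\tau\to+\infty$, for every $j$.
\item $\zeta[h](\cdot+\tau_0)=\zeta[e^{-i\tau_0H_0}h]$ and $\partial_\tau\zeta[h]=\zeta[-iH_0h]$. As $\|\zeta[h](0)\|\le K\|\hat h\|_{C^3}$, it follows that $\|\partial_\tau^j\zeta[h](\tau)\|\le K^{j+1}\la\tau\ra$ for all $j$ and $\tau$.
\item $\la\zeta[h](\tau),i\ee\ra=0$ for $\ee\in\operatorname{span}\{Q',iQ,iyQ,\Lambda Q\}$.
\end{enumerate}
To prove (3), note that this span is invariant under $\mathcal U$, which grows at most linearly on it. The pairing $\la\zeta[h](\tau),i\mathcal U(\tau)\ee\ra$ is constant in $\tau$, and it tends to $0$ by (1) and \eqref{nsp}.

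Define
\[
J_h(\tau,s):=\int Q^m(y)\re\zeta[h](\tau-sy,y)\,dy .
\]
By (2) and the exponential decay of $Q$, this function is real analytic in $s\in\R$. We claim that it does not vanish identically.

Suppose that it does. Differentiating $j$ times at $s=0$ shows that $\int y^jQ^m\re\zeta[h](\tau)dy$ is a polynomial in $\tau$. It tends to $0$ at $+\infty$, so it is zero. All moments of the exponentially decaying function $Q^m\re\zeta[h](\tau)$ then vanish, and hence $\re\zeta[h]\equiv0$. By the equation, $\zeta[h]$ is independent of $\tau$. This contradicts (1), since $\zeta^0$ tends weakly to zero and has constant nonzero norm.

After a translation in time, we may thus fix for each $l$ a function $h_l$ such that $J_{h_l}(0,\cdot)\not\equiv0$. Its zeros are isolated. We let $\mathcal E$ be the union over $l$ of these zero sets.

\medskip\noindent{\bf Step 2. Emission at the jump.}
Put
\[
k_0:=a(r_0)^{\frac2{5-m}},\quad v_*:=W(r_0)^{1/2},\quad s_0:=k_0/v_*\notin\mathcal E,\quad\sigma_1:=2+\sup W^{1/2},\quad\sigma_2:=\sigma_1+1.
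\]
Fix $l\ge3\sigma_2/k_0$, and let $\zeta:=\partial_\tau^{n+1}\zeta[h_l]=\zeta[(-iH_0)^{n+1}h_l]$. We keep the notation of Section \ref{s3}. Let $t_0=O(1/\ve)$ be the time at which $\rho=\rho_0$. We work on $|t-t_0|\le L:=\ve^{-\eta_1}$, where $\eta_1>0$ is small.

Let $p^*(t)$ solve $\dot p^*=X^0(p^*)$ with $p^*(t_0)=(\rho_0,\ga(t_0),v_*,k_0)$. Let $R^*,y^*,\Theta^*$ be given by \eqref{Rp} for $p^*$, with $a(r)$ replaced by $a(r_0)$. By \eqref{X}, \eqref{mod} and \eqref{cons}, $|p-p^*|\le K\ve L^2$. With $\tau:=k_0^2(t-t_0)$, the function $Z:=e^{i\Theta^*}\zeta(\tau,y^*)$ satisfies
\[
iZ_t=-Z_{xx}-a(r_0)f'(R^*)Z,\qquad\|Z\|\le KL .
\]

Let $w:=u-U^\flat$, where $U^\flat:=U^\flat_{p(t)}$. By \eqref{glue}, \eqref{mod} and \eqref{zest},
\[
\|w\|+|\dot p-X^\flat|\le K\ve^nL^n .
\]
As in \eqref{z}, we have $iw_t=E''(U^\flat)w-a_\ve\mathcal N-g$. Here $\mathcal N$ is the remainder for the pair $(U^\flat,w)$, and
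\[
g=(a-a^\flat)(\ve x)f(U^\flat)+i(\dot p-X^\flat)\cdot\partial_pU^\flat+O_{H^1}(\ve^{n+2}).
\]
Consequently
\[
\frac d{dt}\la w,iZ\ra=\big\la(a_\ve f'(U^\flat)-a(r_0)f'(R^*))w,Z\big\ra+\la a_\ve\mathcal N,Z\ra+\la g,Z\ra .
\]
The first two terms are $O(\ve^{n+\theta}L^K)$, by the H\"older continuity of $f'$ and by \eqref{N}. Property (3) gives $\la i\partial_pU^\flat,Z\ra=O(\ve L^K)$. Moreover
\[
(a-a^\flat)(\ve x)=\beta\ve^n(x-\rho_0)_+^n+O(\ve^{n+1}|x-\rho_0|^{n+1}),\qquad x-\rho_0=v_*k_0^{-2}(\tau+s_0y^*).
\]
We fix $\eta_1$ so small that all these errors, integrated in time, are $o(\ve^n)$. Then, for a constant $C_*\ne0$ independent of $\ve$,
\begin{align*}
\Big[\la w,iZ\ra\Big]_{t_0-L}^{t_0+L}&=C_*\ve^n\iint_{\R^2}(\tau+s_0y)_+^nQ^m(y)\re\zeta(\tau,y)\,dy\,d\tau+o(\ve^n)\\
&=(-1)^{n+1}n!\,C_*J_{h_l}(0,s_0)\,\ve^n+o(\ve^n).
\end{align*}
The double integral converges absolutely. For $\tau\to+\infty$ this follows from (1) and \eqref{nsp}. For $\tau\to-\infty$ it follows from the restriction $y\ge|\tau|/s_0$. The second equality is obtained by $n+1$ integrations by parts in $\tau$.

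At time $t_0-L$ we have $w=z$. By \eqref{S} and the first inequality in \eqref{zest},
\begin{equation}\label{before}
\|z(t_0-L)\|\le K\ve^{n+1}.
\end{equation}
Since $J_{h_l}(0,s_0)\neq0$, we deduce that $|\la w,iZ\ra|\ge\mu\ve^n$ at time $t_0+L$. At that time $Z$ is bounded in $L^2$, and it is $O(L^{-j})$ in $L^2(y^*\le l\tau)$ for every $j$. On $\{y^*\ge l\tau\}$, the function $U^\flat$ is $O(e^{-\mu L})$ in $L^2$. By our choice of $l$,
\begin{equation}\label{after}
\int_{x\ge\rho_0+3\sigma_2L}|u(t_0+L)|^2\ge\mu\ve^{2n}.
\end{equation}

\medskip\noindent{\bf Step 3. The radiation is not reabsorbed.}
We translate the coordinates so that the point $(t_0-2L,\rho_0)$ becomes the origin, and we define $\mathcal I$ and $\Gamma$ as in Section \ref{s4}. The soliton has speed at most $\sigma_1-1$. So for $t\ge L$ its center lies to the left of $(\sigma_1-1)t+K$. By \eqref{zest} and Proposition \ref{P3},
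\begin{equation}\label{cone}
\|u(t)\|_{H^1(x\ge\sigma_1t)}\le K\ve^n\qquad(t\ge L).
\end{equation}
It follows that $\Gamma(t)\le K\ve e^{-\mu\ve t}\ve^{n(m+1)}$, and hence $\int_L^\infty\Gamma=o(\ve^{2n})$.

Let $\mathcal M(t):=\int\Phi'(x/t)\nn$. By \eqref{before}, both $\mathcal M(L)$ and $\mathcal I(L)$ are $o(\ve^{2n})$. By \eqref{after}, $\mathcal M(3L)\ge\mu\ve^{2n}$. On the other hand,
\[
\mathcal M'(t)=\frac1t\int\Phi''\ima\Big[\bar u\Big(2u_x-i\frac xtu\Big)\Big].
\]
The Cauchy--Schwarz inequality and \eqref{cone} give
\[
\mathcal M(3L)-\mathcal M(L)\le K\ve^n\mathcal P^{1/2},\qquad\mathcal P:=\int_L^{3L}\!\!\int\Phi''\Big|2u_x-i\frac xtu\Big|^2\frac{dx\,dt}t .
\]
Thus $\mathcal P\ge\mu\ve^{2n}$. Integrating \eqref{dI} over $[L,3L]$ and using \eqref{cone}, we get $\mathcal I(3L)=\mathcal P+o(\ve^{2n})$.

Lemma \ref{mono}, with $t_1=3L$ and $D=K\ve^n$, now yields $\mathcal I(t)\ge\mu\ve^{2n}$ for \emph{all} $t\ge3L$. Since $|\mathcal I(t)|\le K\|u(t)\|^2_{H^1(x\ge\sigma_1t)}$, the solution keeps a norm at least $\mu\ve^n$ in the region $x\ge\sigma_1t$. In that region the modulated soliton of Lemma \ref{fixed} tends to zero as $t\to+\infty$. Hence $\liminf d(t)\ge\mu\ve^n$. \qed

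\appendix
\section{Proof of Proposition \ref{P1}}\label{app}

Here $\ve$ is fixed, and constants may depend on it. Write $u=e^{iv_0x/2+i(1-v_0^2/4)t}(Q+\zeta)(t,x-v_0t)$ and $\tilde a(t,y):=a(\ve(y+v_0t))$. The equation becomes $i\zeta_t=\mathcal L\zeta-\mathcal H(t,\zeta)$, where
\[
\mathcal H:=\tilde a\,\mathcal N+(\tilde a-1)\big(f(Q)+f'(Q)\zeta\big),\qquad\mathcal N:=f(Q+\zeta)-f(Q)-f'(Q)\zeta .
\]
For some $\nu>0$, the function $(\tilde a-1)Q^{m-1}$ is $O(e^{\nu t})$ in $W^{1,\infty}$ as $t\to-\infty$. Moreover
\[
\partial_y\mathcal N=\big(f'(Q+\zeta)-f'(Q)\big)\zeta_y+\big(f'(Q+\zeta)-f'(Q)-f''(Q)\zeta\big)Q'.
\]
Since $|Q'|\le Q$, the last term is $O(|\zeta|^{1+\theta})$, by the case distinction used for \eqref{N}. So, on the unit ball of $H^1$,
\begin{gather*}
\|\mathcal H(t,\zeta)\|\le K\big(\|\zeta\|^{1+\theta}+e^{\nu t}\big),\\
\|\mathcal H(t,\zeta)-\mathcal H(t,\tilde\zeta)\|_{L^2}\le K\big(\|\zeta\|^\theta+\|\tilde\zeta\|^\theta+e^{\nu t}\big)\|\zeta-\tilde\zeta\|_{L^2}.
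\end{gather*}

\emph{Existence.} Following Kato \cite{Ka}, we use an $H^1$ ball with an $L^2$ metric. The set of functions with $\|\zeta(t)\|\le e^{\nu t/2}$ for $t\le-T_0$ is complete for the metric $\sup_t e^{-\nu t/2}\|\zeta-\tilde\zeta\|_{L^2}$. By Lemma \ref{wein} and the two estimates above, the map
\[
\zeta\mapsto\int_{-\infty}^t\mathcal U(t-s)\big[i\mathcal H(s,\zeta(s))\big]ds
\]
is a contraction of this set when $T_0$ is large. Its fixed point is continuous in $H^1$ and extends to a global solution. The values of $M$ and $E$ are obtained by letting $t\to-\infty$.

\emph{Uniqueness.} Any solution with $\zeta$ decaying exponentially satisfies the same integral equation. For two such solutions and some $\nu'>0$,
\[
\|\zeta-\tilde\zeta\|_{L^2}(t)\le Ke^{\nu't}\sup_{s\le t}\|\zeta-\tilde\zeta\|_{L^2}(s).
\]
They therefore coincide near $-\infty$, and hence everywhere.

Finally, suppose that $a'\ge0$ and only that $\|u(t)-R^0(t)\|\to0$. We argue as in \cite{Mu1}. Let $\omega_0:=1+v_0^2/4$. By \eqref{dP}, the quantity $E+\omega_0M-v_0P$ is nonincreasing. It is therefore at most its limit at $-\infty$, which is the critical value of the incoming soliton. Decompose $u=R+w$ by Lemma \ref{fixed}, with $\bar a=k=1$ and $v=v_0$. Conservation of mass gives $\la w,R\ra=O(\|w\|^2)$, and Lemma \ref{wein} then gives $\|w\|^2\le Ke^{\nu t}$. So $\rho'-v_0$ and $\ga'-\omega_0$ decay exponentially. Since $\rho-v_0t$ and $\ga-\omega_0t$ tend to $0$, the convergence to $R^0$ is exponential, and the previous case applies. \qed

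\end{document}
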